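# Turbo Message Passing for Compressive Robust Principal Component Analysis: Exact Range of State Evolution and Sharp Recovery Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compressive robust principal component analysis (CRPCA) is the problem of recovering a low-rank matrix $L$ and a sparse matrix $S$ from compressive measurements of their sum. He, Ma and Yuan derived a state evolution for their improved turbo message passing (ITMP) algorithm by assuming that the errors entering its two nonlinear denoisers are i.i.d. in every iteration. We prove the state evolution without this assumption, and we determine exactly the sensing matrices $A$ for which it is valid. The criterion, which we call flatness, is deterministic: the centered powers of $A^TA$ must have few large entries and must be far from Kronecker products. Rotationally invariant matrices and randomly subsampled cosine transforms are flat, while some maximally incoherent tight frames are not. For monotone transfer functions, we also replace the known bounds for global convergence by one exact threshold. This threshold is the phase transition of the algorithm itself.

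## I. Introduction

Robust principal component analysis separates a low-rank matrix from sparse outliers [3]. In its compressive form [4], one observes
$$y=A\operatorname{vec}(L+S)+\boldsymbol n, \tag{1}$$
where $L,S\in\mathbb R^{n_1\times n_2}$, $n=n_1n_2$, $A\in\mathbb R^{m\times n}$, and $\boldsymbol n\sim\mathcal N(0,\sigma^2I)$.

Building on [5], He, Ma and Yuan [1] proposed the ITMP algorithm for (1). It exchanges extrinsic estimates among a linear module, an entrywise denoiser and a spectral denoiser. Their main result [1, Theorem 1] is a state evolution (SE), a scalar recursion for the mean square errors (MSEs) of these estimates. They also give a sufficient condition for this recursion to converge to zero [1, Theorem 2].

That analysis leaves three questions open. First, the SE is conditional on [1, Assumptions 1 and 2], which state that the input errors of both nonlinear denoisers are i.i.d. in each iteration. This is not literally true (Remark 1 below). Second, the theory takes $A$ rotationally invariant, whereas the experiments use a subsampled discrete cosine transform (DCT). Third, the sufficient condition for convergence does not match the necessary one.

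This paper makes the following contributions.

- **Contribution 1.** *(Unconditional SE):* We prove the SE for every flat sensing matrix, deterministic or random, with no assumption on the iterates (Theorem 1). The result covers the subsampled DCT and the discontinuous best-rank-$r$ denoiser used in [1].
- **Contribution 2.** *(Exact universality class):* If $A$ is not flat, then for some denoiser and noise level the SE is wrong in the first iteration (Theorem 2).
- **Contribution 3.** *(Sharp threshold):* For monotone transfer functions, we give a necessary and sufficient condition for convergence to zero, and we identify the limiting error when it fails (Theorem 3).

### A. Prior Work Related to Contribution 1

Rigorous SE is known for Gaussian and rotationally invariant matrices [7], [8], and for Gaussian matrices it extends to non-separable denoisers [9]. In those results a random matrix stands between successive nonlinear steps. In ITMP the two denoisers also feed each other directly.

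The closest recent work is [2]. It treats the uncompressed problem and states the required Gaussian equivalence as a conjecture, which is a special case of our result (Remark 2). A single entrywise function of orthogonally invariant matrices is analyzed in [10].

Our proof draws on several known ideas. The orthogonality principle is from [6], and tree expansions of message passing appear in [11], [12]. Bounding tensor contractions by operator norms of flattenings follows [13]–[15]. Small contractions as the source of Gaussian behavior go back to [16], and the suppression of crossing pairings is in the spirit of [17].

### B. Prior Work Related to Contribution 2

For entrywise nonlinearities, universality over structured matrices was proved in [12], [18], [19]. An $\ell_4$ condition on the row-space projection was recently shown to give the Gaussian threshold for basis pursuit [20]. For spectral denoisers, universality is known for matrices with independent entries [21] and for rank-one quadratic sensing [22]. These are all sufficient conditions. The first part of our criterion is a weaker, averaged relative of the condition in [20]. The Kronecker part has no counterpart in sparse recovery, and it cannot be omitted.

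### C. Prior Work Related to Contribution 3

Upper and lower bounds on the SE threshold are given in [1, Theorem 2 and Lemma 7]. An exact condition for the uncompressed recursion with Bayes denoisers is given in [2, Theorem 1]. Both papers reach conclusions about the algorithm only through unproved hypotheses on its iterates.

### D. Organization and Notation

Section II describes the algorithm, Section III its state evolution, and Section IV the threshold. The longer proofs are in the appendices.

We identify $\mathcal H=\mathbb R^{n_1\times n_2}$ with $\mathbb R^n$. Its standard basis is $e_a$, $a=(i,j)$, and $\mathbf 1$ is the all-ones matrix. We put $N=\sqrt n$. The Frobenius norm of any array is $\|\cdot\|$, and $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{S_4}$ are the operator and Schatten-4 norms. The *normalized* singular values of $Y$ are those of $Y/\sqrt{n_2}$. The 2-Wasserstein distance is $W_2$. For sequences of random matrices, $(Y,Y')$ denotes the limit in probability of $\langle Y,Y'\rangle/n$, and $|Y|^2=(Y,Y)$.

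## II. Improved Turbo Message Passing for CRPCA

### A. System Model

We let $n\to\infty$ with $n_1\le n_2$, $n_1/n_2\to\beta\in(0,1]$ and $m/n\to\alpha\in(0,1]$.

**Assumption 1.** $L$, $S$ and $\boldsymbol n$ are independent. The entries of $S$ are i.i.d. from a fixed law with mean zero and finite variance. The law of $L$ is invariant under left and right rotations. The empirical law of its normalized singular values converges in $W_2$, in probability, to a fixed law.

**Assumption 2.** The eigenvalues of $AA^T$ lie in a fixed interval $[\theta_-,\theta_+]\subset(0,\infty)$. The empirical eigenvalue law of $A^TA$ converges to a law $\nu$.

We take $A$ deterministic. A random $A$, independent of $(L,S,\boldsymbol n)$, is also covered if the hypotheses on $A$ hold in probability: pass to subsequences and condition on $A$.

### B. The Three Modules

The denoisers may depend on an input variance $v>0$. The sparse denoiser $\mathcal D_S$ applies a function $\eta$ to each entry. The low-rank denoiser is $\mathcal D_L(Y)=f[Y]$, where
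$$f[Y]=\sqrt{n_2}\,Uf(\Sigma/\sqrt{n_2})V^T\quad\text{for the SVD } Y=U\Sigma V^T.$$

**Assumption 3.** For each $v$, the functions $\eta$ and $f$ have at most linear growth and at most countably many discontinuities. Also $\mathbb E\,\eta(S_{11}+\sqrt v z)=0$ for an independent $z\sim\mathcal N(0,1)$, and $f$ is continuous at $0$ with $f(0)=0$. Alternatively, $\mathcal D_L$ is the best rank-$r$ approximation, with $r/n_1\to\gamma\in(0,1)$.

Let $M$ stand for $S$ or $L$. Consider the *reference channel* $R=M+\sqrt vG$, where $G$ is an independent standard Gaussian matrix. Define
$$a=\frac{(\mathcal D_M(R),R-M)}{v},\qquad c=\frac{(\mathcal D_M(R)-aR,\,R)}{|\mathcal D_M(R)-aR|^2},\qquad \mathcal E_M(Y;v)=c\,(\mathcal D_M(Y)-aY), \tag{2}$$
with $c=0$ if its denominator vanishes. Put
$$\mathrm{MSE}_M(v)=|\mathcal D_M(R)-M|^2,\qquad \varphi(v)=|\mathcal E_S(R;v)-S|^2,\qquad \phi(v)=|\mathcal E_L(R;v)-L|^2. \tag{3}$$
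These limits exist by Lemma 2 below. They are the quantities computed for Gaussian input noise in [1, Lemmas 4 and 5]. The coefficient $c$ minimizes the output error, so $\varphi\le|S|^2$ and $\phi\le|L|^2$. At $v=0$ a module returns its input, and the functions in (3) are zero.

The linear module uses $g_v(\theta)=\lambda/(v\theta+\sigma^2)$, with $\lambda$ chosen so that $\int\theta g_v\,d\nu=1$. For $\sigma=0$ we take $g_v(\theta)=1/(\alpha\theta)$. In all cases $\theta g_v$, $\sqrt\theta g_v$ and $\theta g_v^2$ are read as $0$ at $\theta=0$. The transfer function is
$$\psi(v)=v\int(1-\theta g_v)^2d\nu+\sigma^2\int\theta g_v^2\,d\nu. \tag{4}$$
For $\sigma=0$ it equals $(1/\alpha-1)v$. For $\sigma>0$ it equals $\lambda-v$, and $d\lambda/dv=\int(\theta g_v)^2d\nu\ge1$. Thus $\psi$ is continuous and nondecreasing.

### C. Overall Algorithm

The SE starts from $\tau_S^{(0)}=|S|^2$ and $\tau_L^{(0)}=|L|^2$, and is given by
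$$\begin{aligned}
\tau_X^{(t)}&=\psi(\tau_S^{(t-1)}+\tau_L^{(t-1)}),\\
v_S^{(t)}&=\tau_X^{(t)}+\tau_L^{(t-1)},\qquad \tau_S^{(t)}=\varphi(v_S^{(t)}),\\
v_L^{(t)}&=\tau_X^{(t)}+\tau_S^{(t-1)},\qquad \tau_L^{(t)}=\phi(v_L^{(t)}).
\end{aligned} \tag{5}$$
ITMP [1, Algorithm 1] starts from $S^{(0)}=L^{(0)}=0$. With $\hat X=S^{(t-1)}+L^{(t-1)}$ and $g=g_v$ at $v=\tau_S^{(t-1)}+\tau_L^{(t-1)}$, it computes
$$\begin{aligned}
X^{(t)}&=\hat X+A^Tg(AA^T)(y-A\hat X),\\
R_S^{(t)}&=X^{(t)}-L^{(t-1)},\qquad S^{(t)}=\mathcal E_S(R_S^{(t)};v_S^{(t)}),\\
R_L^{(t)}&=X^{(t)}-S^{(t-1)},\qquad L^{(t)}=\mathcal E_L(R_L^{(t)};v_L^{(t)}).
\end{aligned} \tag{6}$$

## III. Asymptotic Performance Analysis

### A. Preliminaries

For an operator $T$ on $\mathcal H$, define two rearrangements of its entries by
$$T^R_{(i,i'),(j,j')}=T^\Gamma_{(i,j'),(j,i')}=T_{(i,j),(i',j')},$$
and put
$$\delta(T)=\max\Big\{\Big(\frac1n\sum_{a,b}T_{ab}^4\Big)^{1/4},\ \frac{\|T^R\|_{\rm op}}N,\ \frac{\|T^\Gamma\|_{\rm op}}N\Big\}. \tag{7}$$
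The last two terms measure the largest correlation of $T$ with a map $Y\mapsto PYQ$ or $Y\mapsto PY^TQ$.

**Definition 1 (Flatness).** A sequence of operators $T$ is *flat* if $\|T\|_{\rm op}=O(1)$ and $\delta(T)\to0$. The sensing matrix $A$ is *flat* if $(A^TA)^k-(\int\theta^kd\nu)I$ is flat for every $k\ge1$.

The function $\delta$ is a seminorm, and $\delta(T)\le\|T\|_{\rm op}$. Hence, for flat $A$, the operator $h(A^TA)$ is flat for every continuous $h$ on $\{0\}\cup[\theta_-,\theta_+]$ with $\int h\,d\nu=0$. If $AA^T=I$, flatness is the single condition $\delta(A^TA-\alpha I)\to0$.

**Proposition 1.** Under Assumption 2, $A$ is flat in probability in each of the following cases.

1. $A^TA=W^T\operatorname{diag}(\theta_{\pi(1)},\dots,\theta_{\pi(n)})W$, where $W$ is orthogonal, $\sum W_{ab}^4=o(n)$, and $\pi$ is an independent uniform permutation.
2. $A=A_0D$, where $D$ is a diagonal matrix of independent uniform signs, and the first term of (7) tends to zero for the centered powers of $A_0^TA_0$.

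*Proof.* See Appendix C. ∎

The first case includes randomly chosen rows of a DCT or Hadamard matrix, without random signs. It also includes rotationally invariant $A$, because a Haar matrix has $\mathbb E\sum W_{ab}^4\le3$.

**Example 1.** Let $n_1=n_2=2^d$, index rows and columns by $\mathbb F_2^d$, and define
$$H_{(i,j),(i',j')}=2^{-d}(-1)^{i\cdot i'+j\cdot j'},\qquad \tilde H_{(i,j),(i',j')}=2^{-d}(-1)^{i\cdot i'+i\cdot j'+j\cdot i'}.$$
Both matrices are symmetric and orthogonal, with entries $\pm n^{-1/2}$. So $A^TA=(I+H)/2$ and $A^TA=(I+\tilde H)/2$ define tight frames with $\alpha=1/2$, and both satisfy the criterion of [20]. The first is not flat, since $H^R$ has rank one and norm $N$. The second is flat, since $\|\tilde H^R\|_{\rm op}=1$ and $\|\tilde H^\Gamma\|_{\rm op}=\sqrt N$.

### B. Transfer Functions of the Modules

We replace the i.i.d. hypothesis by an invariant that the iteration does preserve: the three modules produce errors in three orthogonal spaces. In Lemmas 1–3, Assumptions 1–3 hold and $A$ is flat. The proofs are in Appendix B.

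**Lemma 1 (Error spaces).** The model can be realized with $\boldsymbol n=\sigma(AA^T)^{-1/2}AG_3$, where $G_3$ is a standard Gaussian matrix independent of $(L,S)$, so that there are linear spaces
$$\mathcal V_S\ni S,\qquad \mathcal V_L\ni L,\qquad \mathcal V_X\ni G_3$$
of random matrix sequences on which Lemmas 2 and 3 hold. Each space contains all $Y$ with $|Y|=0$. The inner product $(\cdot,\cdot)$ exists on their sum, and the spaces are orthogonal to each other and to $\mathbf 1$.

**Lemma 2 (Nonlinear modules).** Let $M=S$ and $Z\in\mathcal V_L+\mathcal V_X$, or let $M=L$ and $Z\in\mathcal V_S+\mathcal V_X$. Suppose $|Z|^2=v>0$.

1. The inner products among $M$, $Z$, $\mathcal D_M(M+Z)$ and $\mathbf 1$ exist and equal those of the reference channel. The same holds for the $W_2$ limit of the empirical law of the pairs $(S_a,Z_a)$ when $M=S$, and of the normalized singular values of $L+Z$ when $M=L$.
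2. A linear combination of $M$, $Z$ and $\mathcal D_M(M+Z)$ that is orthogonal to $Z$ and $\mathbf 1$ belongs to $\mathcal V_M$.

**Lemma 3 (Linear module).** Let $Z\in\mathcal V_S+\mathcal V_L$, and let $h,k$ be continuous with $\int h\,d\nu=0$. Then $Y=h(A^TA)Z+k(A^TA)G_3$ belongs to $\mathcal V_X$, and
$$|Y|^2=|Z|^2\int h^2d\nu+\int k^2d\nu.$$

### C. SE for the Overall Algorithm

**Theorem 1 (State evolution).** Suppose that Assumptions 1–3 hold and $A$ is flat. Then, for every $t\ge1$ and $M\in\{S,L\}$, the following limits hold in probability:
$$\frac1n\|X^{(t)}-L-S\|^2\to\tau_X^{(t)},\qquad \frac1n\|M^{(t)}-M\|^2\to\tau_M^{(t)}, \tag{8}$$
$$\frac1n\|\mathcal D_M(R_M^{(t)})-M\|^2\to\mathrm{MSE}_M(v_M^{(t)}). \tag{9}$$
Moreover, the empirical laws of the entry pairs of $(S,R_S^{(t)})$ and of the normalized singular values of $R_L^{(t)}$ converge in $W_2$. Their limits are those of the reference channels with variances $v_S^{(t)}$ and $v_L^{(t)}$.

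*Proof.* Write $E_M^{(t)}=M^{(t)}-M$ and $E_X^{(t)}=X^{(t)}-L-S$. We show by induction that
$$E_M^{(t)}\in\mathcal V_M,\qquad |E_M^{(t)}|^2=\tau_M^{(t)}\qquad(M=S,L).$$
For $t=0$ this is Lemma 1. Assume it at $t-1$. By (6),
$$E_X^{(t)}=h(A^TA)\big(E_S^{(t-1)}+E_L^{(t-1)}\big)+k(A^TA)G_3,$$
where $h=1-\theta g$ and $k=\sigma\sqrt\theta g$. Orthogonality, Lemma 3 and (4) give $E_X^{(t)}\in\mathcal V_X$ and $|E_X^{(t)}|^2=\tau_X^{(t)}$.

The input error of the sparse module is
$$Z=R_S^{(t)}-S=E_X^{(t)}-E_L^{(t-1)}\in\mathcal V_X+\mathcal V_L,$$
and $|Z|^2=v_S^{(t)}$. If this variance is zero, the claims are immediate. Otherwise the first part of Lemma 2 gives (9), the empirical law, and $|E_S^{(t)}|^2=\tau_S^{(t)}$. It also gives $(E_S^{(t)},Z)=0$ by the choice of $a$, and $(E_S^{(t)},\mathbf 1)=0$ by Assumptions 1 and 3. The second part then gives $E_S^{(t)}\in\mathcal V_S$.

The low-rank module is treated in the same way, with $Z=E_X^{(t)}-E_S^{(t-1)}$. ∎

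The proof is unchanged if $a$, $c$ and $\lambda$ are replaced by consistent estimates.

**Remark 1.** The errors are not i.i.d. At $t=1$, the error entering the sparse module is $L+E_X^{(1)}$. By Lemma 2, its limiting singular value law is that of $L+\sqrt{\tau_X^{(1)}}G$. For the signal model below, the fourth moment of this law exceeds the Marchenko–Pastur value by $1/\gamma$; see (15). So [1, Assumption 1] fails, although its consequence (5) is correct.

**Remark 2.** The induction allows the modules to be called in any order. Taking $A=I$, $\sigma=0$ and alternating updates gives the Gaussian equivalence of [2, Conjecture 1]. There the posterior mean has linear growth by [27, Proposition 2], and the shrinkage function is taken in a bounded continuous extension vanishing at $0$.

### D. Necessity of Flatness

Consider the signal model of the experiments in [1]. The entries of $S$ have law $(1-\rho)\delta_0+\rho\,\mathcal N(0,1/\rho)$ with $0<\rho<1$. The low-rank matrix is $L=B_1B_2^T/\sqrt r$, where $B_1\in\mathbb R^{n_1\times r}$ and $B_2\in\mathbb R^{n_2\times r}$ are independent standard Gaussian matrices, and $r/n_1\to\gamma\in(0,1)$.

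**Theorem 2 (Converse).** Let Assumption 2 hold, and take this signal model. Suppose that (9) holds at $t=1$ for every $\sigma>0$, every odd Lipschitz $\eta$, and every Lipschitz $f$ with $f(0)=0$. Then $A$ is flat. If $AA^T=I$, a single noise level $\sigma\ge0$ suffices.

*Proof.* See Appendix C. ∎

Theorems 1 and 2 together show that *the SE holds for all admissible signals, denoisers and noise levels if and only if $A$ is flat.* In particular, it holds for the second frame of Example 1 and fails for the first.

## IV. Convergence Analysis of State Evolution

**Assumption 4.** The functions $\varphi$ and $\phi$ are continuous and nondecreasing on $[0,\infty)$.

This is weaker than [1, Assumption 4]. For the posterior mean and the optimal rotationally invariant estimator, it is proved in [2, Lemma 2] when the two MMSE dimensions are below one.

For $w\ge0$, let $x_S(w)$ and $x_L(w)$ be the unique solutions of
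$$x_S+\varphi(x_S)=w,\qquad x_L+\phi(x_L)=w.$$
Define
$$\Phi(w)=\varphi(x_S(w))+\phi(x_L(w)),\qquad \alpha^*=\sup_{w>0}\frac{\Phi(w)}w. \tag{10}$$

**Theorem 3 (Exact condition for global convergence).** Under Assumption 4, the pair $(\tau_S^{(t)},\tau_L^{(t)})$ decreases to $\big(\varphi(x_S(w^*)),\phi(x_L(w^*))\big)$, where $w^*$ is the largest root of
$$w=\Phi(w)+\psi(\Phi(w)). \tag{11}$$
For $\sigma=0$, the recursion (5) tends to zero from every initial point if and only if $\Phi(w)<\alpha w$ for all $w>0$. If in addition the hypotheses of Theorem 1 hold, then
$$\lim_{t\to\infty}\ \lim_{n\to\infty}\frac{\|S^{(t)}-S\|^2+\|L^{(t)}-L\|^2}{n}=\alpha w^*,$$
with the inner limit in probability. This value is zero for $\alpha>\alpha^*$ and positive for $\alpha<\alpha^*$.

*Proof.* The map $(\tau_S^{(t-1)},\tau_L^{(t-1)})\mapsto(\tau_S^{(t)},\tau_L^{(t)})$ is continuous and preserves the coordinatewise order. Its range lies below $(|S|^2,|L|^2)$. Hence the orbit of this point decreases to the largest fixed point, and it dominates every other orbit after a shift of one step.

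At a fixed point, put $v=\tau_S+\tau_L$ and $w=v+\psi(v)$. The two input variances are $w-\tau_S$ and $w-\tau_L$. The fixed-point equations therefore say that
$$\tau_S=\varphi(x_S(w)),\qquad \tau_L=\phi(x_L(w)).$$
Thus $v=\Phi(w)$, and (11) holds. Conversely, every root of (11) gives a fixed point by these formulas. The correspondence preserves order, which proves the first claim.

For $\sigma=0$, equation (11) reads $\Phi(w)=\alpha w$. Since $\Phi$ is bounded and continuous, there is no positive root exactly when $\Phi(w)<\alpha w$ for all $w>0$. The last claim follows from (8). ∎

**Remark 3.** Neither bound of [1] is sharp in general. If $\varphi=\phi$ and $\alpha_0=\sup_x\varphi(x)/(x+\varphi(x))$, then $\alpha^*=2\alpha_0$, whereas the necessary bound of [1] is $2\alpha_0/(1+\alpha_0)$. The sufficient bound of [1] is at least $\sup\varphi'/(1+\varphi')$. Making $\varphi$ steep on a short interval pushes this toward $1$ while changing $\alpha^*$ arbitrarily little.

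## V. Conclusions

The state evolution of ITMP needs no hypothesis on the iterates, and flatness describes exactly the sensing matrices for which it holds. For monotone transfer functions, all flat matrices share the phase transition $\alpha^*$.

Three restrictions remain. The limit $n\to\infty$ is taken before $t\to\infty$, so we obtain vanishing MSE and not exact recovery at finite $n$. Our denoisers have linear growth, which covers those used in [1] but not all that its assumptions allow. Finally, Theorem 1 covers the best-rank-$r$ denoiser, but we do not prove Assumption 4 for it.

## Appendix A. Proofs Related to the Tree Expansion

### A. Useful Facts

Call an operator on $\mathcal H$ *negligible* if its operator norm is $O(1)$ and its Frobenius norm is $o(N)$. Flat operators form a linear space that contains the negligible ones. A flat operator has trace $o(n)$.

A symmetric flat $T$ differs by a negligible operator from a symmetric flat operator whose largest entry tends to zero. Indeed, choose $\epsilon_n\to0$ with $\sum T_{ab}^4\le\epsilon_n^5n$. Set to zero the rows and columns that contain an entry of modulus above $\epsilon_n$. There are $O(\epsilon_nn)$ of them. We call the result *trimmed*.

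Assume that $A$ is flat. For each continuous $h$ with $\int h\,d\nu=0$, fix a trimmed version $T_h$ of $h(A^TA)$. Then
$$T_hT_{h'}=\Big(\int hh'\,d\nu\Big)I+\text{flat}. \tag{12}$$

We call the indices of a tensor its *legs*. A *cut* assigns each leg to one of two sides, and it is *proper* if both sides are used. The norm *across* a cut is the operator norm of the resulting matrix. We use four standard facts.

- **(C1)** Contract two tensors along legs that all lie on one side in the first tensor and on the opposite side in the second. The norm of the result is at most the product of the two norms.
- **(C2)** Moving a leg of dimension $d$ to the other side changes the norm by a factor of at most $\sqrt d$.
- **(G)** A centered Gaussian matrix with covariance at most $\Lambda I$ is dominated in convex order by $\sqrt\Lambda$ times a standard one. So its operator norm is $O(\sqrt{\Lambda N})$ in every $L^p$.
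- **(W)** Let $\mathcal I(K)$ be the Wick-ordered polynomial in a standard Gaussian vector whose coefficient tensor $K$ has $p$ Gaussian legs. Then $\mathbb E\|\mathcal I(K)\|^2\le p!\|K\|^2$, and $\mathbb E\,\mathcal I(K)=0$ for $p\ge1$. A product of such polynomials equals $\sum_\pi\mathcal I(K^\pi)$. Here $\pi$ ranges over partial matchings of the Gaussian legs with no pair inside one factor, and $K^\pi$ is the contraction along $\pi$ [23, Chapter 3].

Define the entrywise product and, for odd $k$, the matrix product
$$\Pi_{\sf E}(X_1,\dots,X_k)=X_1\circ\cdots\circ X_k,\qquad \Pi_{\sf F}(X_1,\dots,X_k)=N^{-(k-1)/2}X_1X_2^TX_3\cdots X_k.$$
The empty entrywise product is $\mathbf 1$. For ${\sf p}\in\{{\sf E},{\sf F}\}$, let $U_{\sf p}$ be the tensor
$$U_{\sf p}(X_1,\dots,X_q)=\langle\Pi_{\sf p}(X_1,\dots,X_{q-1}),X_q\rangle.$$
Then
$$\langle\Pi_{\sf p}(X_1,\dots,X_k),\Pi_{\sf p}(X_1',\dots,X_l')\rangle=U_{\sf p}(X_1,\dots,X_k,X_l',\dots,X_1'). \tag{13}$$

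The tensor $U_{\sf E}$ is diagonal, with norm $1$ across each proper cut. The tensor $U_{\sf F}$ is $N^{1-q/2}$ times a tensor product of $q$ *wires*. A wire is an identity matrix of size $n_1$ or $n_2$ joining two cyclically consecutive legs. Its norm is $1$ if the cut separates its ends, and of order $\sqrt N$ otherwise. Hence $U_{\sf F}$ has norm $O(N^{1-c/2})$ across a cut that separates $c$ wires. A proper cut has $c\ge2$.

### B. Trees and Their Cuts

A *tree* is one of the following:

- a leaf, of type $1$, $2$ or $3$;
- a root of type $\sf E$ with $k\ge2$ ordered subtrees;
- a root of type $\sf F$ with an odd number $k\ge3$ of ordered subtrees;
- a root of type $\sf T$, labeled by some $T_h$, with one subtree.

The subtrees are called *children*. We require that **no child has the type of its parent**.

Give each leaf its own input in $\mathcal H^3$, and let a leaf of type $\ell$ return the $\ell$-th component. Let the other vertices apply $\Pi_{\sf E}$, $\Pi_{\sf F}$ or $T_h$. For a tree $u$, this multilinear map is a tensor $K_u$ with a root leg in $\mathcal H$ and one leg for each leaf. With independent standard Gaussian matrices $(G_1,G_2,G_3)$, put
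$$Y_u=\mathcal I(K_u)\in\mathcal H.$$

Let $B$ be a set of leaves of $u$. Define $\|u\|_{{\sf E},B}$ as the maximum over $a$ of the norm of $K_ue_a$ across $(B,B^c)$. Define $\|u\|_{{\sf F},B}$ as $N^{-1/2}$ times the norm of $K_u$ across the cut that puts $B$ and the root's row index on one side, and $B^c$ and the root's column index on the other.

**Lemma 4.**

1. $K_u$ has norm $O(1)$ across every proper cut. In particular, $\|K_u\|=O(N)$.
2. $\|u\|_{{\sf p},B}=O(1)$. If $u$ is not of type $\sf p$, and $B$ and $B^c$ are nonempty, then $\|u\|_{{\sf p},B}=o(1)$.

*Proof.* Suppose that the first claim holds for a child. By (C1), attaching this child costs a factor $O(1)$, provided the leg that receives it is placed on a side where the child has a leaf. We call this the *attachment rule*. If the cut of $K_u$ is proper, the rule allows a proper cut of the root vertex. So the first claim follows by induction. The $O(1)$ bounds in the second claim follow from it and (C2).

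For the $o(1)$ bound, $u$ has at least two leaves. So its top is a vertex of type $\sf E$ or $\sf F$ with $k\ge2$ children, followed by an operator $T$ that is either trimmed or the identity. It is trimmed whenever that vertex has type $\sf p$. There are leaves on both sides and $k\ge2$, so the attachment rule lets us place the $k$ receiving legs with both sides used. It remains to bound the top part.

- *${\sf p}={\sf E}$, vertex $\sf E$.* The tensor is diagonal with entries $T_{ab}$. Its norm is at most $\max|T_{ab}|=o(1)$.
- *${\sf p}={\sf E}$, vertex $\sf F$.* The tensor is $N^{-(k-1)/2}$ times a tensor product of the matrix $Te_a$ and $k-1$ wires. At least one wire is cut, so the norm is $O(N^{-1/2})$.
- *${\sf p}={\sf F}$, vertex $\sf E$.* The matrix is block diagonal, with blocks $Te_b\in\mathbb R^{n_1\times n_2}$. Its norm is $O(1)=o(\sqrt N)$.
- *${\sf p}={\sf F}$, vertex $\sf F$.* The tensor is $N^{-(k-1)/2}$ times a tensor product of $T$ and $k-1$ wires. If the first and last children are on opposite sides, then $T$ is flattened as $T^R$ or $T^\Gamma$, and at least one wire is cut. The norm is $N^{-1/2}o(N)$. Otherwise $T$ contributes $O(\sqrt N)$ by (C2), and at least two wires are cut. The norm is then $O(N^{-1/2})$. Both bounds are $o(\sqrt N)$. ∎

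### C. Covariances

**Lemma 5.** Contract $K_u$ and $K_{u'}$ along a bijection between their leaves, and let $C$ be the resulting operator on $\mathcal H$. Then $C=cI+\text{flat}$ for a constant $c$, which is zero if the types of $u$ and $u'$ differ. If neither type is $\sf T$, the flat part is negligible.

*Proof.* Lemma 4 gives $\|C\|_{\rm op}=O(1)$. We induct on the number of vertices. If a root has type $\sf T$, remove the roots of that type and apply the induction hypothesis. Then $C$ is, up to a negligible operator, a multiple of $T_h$, $T_{h'}$ or $T_hT_{h'}$, and (12) applies. Two leaves give $C=I$ or $C=0$. So assume that both roots have type $\sf E$ or $\sf F$, and identify the two sets of leaves.

Call a nonempty proper set $B$ of leaves *admissible* for a tree if it is a union of children. For type $\sf F$, we also require these children to form an initial or a final segment.

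*Step 1: If some $B$ is admissible for $u'$ but not for $u$, then $C$ is negligible.* We have $\|C\|^2=\langle J,J'\rangle$, where $J$ consists of two copies of $K_u$ contracted at the root, and $J'$ is formed likewise from $u'$. Let $u$ have type $\sf p$ and children $u_1,\dots,u_k$. By (13), $J$ is $U_{\sf p}$ with $u_1,\dots,u_k,u_k,\dots,u_1$ attached. Use the cut that places both copies of $B$ on one side and all other leaves on the other.

In $J'$, every child lies on one side. The central tensor is either diagonal or has exactly two cut wires. So $J'$ has rank $O(n)$ and norm $O(1)$, and its nuclear norm is $O(n)$. It suffices to show that $J$ has norm $o(1)$ across this cut.

If $B$ is a union of children of $u$, then ${\sf p}={\sf F}$ and at least four wires are cut. The norm is $O(1/N)$.

Otherwise $B$ splits some child $u_s$, which is not of type $\sf p$. Attach one copy of $u_s$ first. The other $2k-1$ legs can be placed with both sides used, because the second copy of $u_s$ may go on either side. For ${\sf p}={\sf E}$, the result is block diagonal with blocks $K_{u_s}e_a$, and its norm is $o(1)$ by Lemma 4.

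For ${\sf p}={\sf F}$, the row and column indices of $K_{u_s}$ become indices of the two neighboring legs. A path of $2k-2$ wires remains, with prefactor $N^{1-k}$. If the neighbors are on opposite sides, then $K_{u_s}$ contributes $o(\sqrt N)$ and at least one wire is cut. The norm is at most $N^{1-k}N^{(2k-3)/2}o(\sqrt N)=o(1)$. If they are on the same side, then $K_{u_s}$ contributes $O(1)$ and at least two wires are cut. The norm is $O(1/N)$.

*Step 2: Equal admissible sets.* By Step 1 and symmetry, we may assume that $u$ and $u'$ have the same admissible sets. Then their children are matched one to one. The types agree, since the second child alone is admissible for $\sf E$ but not for $\sf F$. For type $\sf F$, the two orders are equal or opposite. By induction, the matched children give operators $C_s=c_sI+T_s$ with $T_s$ flat.

For type $\sf E$, we have $C=C_1\circ\cdots\circ C_k$. Entrywise products preserve bounded operator norms. If $T$ is flat and $\|Q\|_{\rm op}=O(1)$, then
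$$\|T\circ Q\|^2\le\Big(\sum T_{ab}^4\Big)^{1/2}\Big(\sum Q_{ab}^4\Big)^{1/2}=o(n).$$
So $C-(\prod c_s)I$ is negligible.

For type $\sf F$ with equal orders,
$$C^R=N^{1-k}\,C_1^R(C_2^R)^TC_3^R\cdots C_k^R.$$
Expand each factor. Every factor has Frobenius norm $O(N)$, and $\|T_s^R\|_{\rm op}=o(N)$. So each term containing some $T_s$ has Frobenius norm $o(N)$. The remaining term is $(\prod c_s)I^R$.

For opposite orders, the same formula holds with $\Gamma$ in place of $R$. Since $\|I^\Gamma\|_{\rm op}=1$, we have $\|C_1^\Gamma\|_{\rm op}=o(N)$, and $C$ is negligible. ∎

### D. Moments and Products

A *diagram* of type $\sf p$ consists of trees $u_1,\dots,u_q$, none of type $\sf p$, attached to the legs of $U_{\sf p}$. It also carries a perfect matching of their leaves with no pair inside one tree. Its *value* is the full contraction divided by $n$.

**Lemma 6.** If some tree is matched with two different trees, the value tends to zero. Otherwise the trees form pairs, and the value tends to $\omega\prod c$, where the product is over the constants that Lemma 5 assigns to the pairs. The weight $\omega$ depends only on $\sf p$, $\beta$ and the pairing of $\{1,\dots,q\}$. It equals $1$ for ${\sf p}={\sf E}$. For ${\sf p}={\sf F}$, it vanishes if two pairs cross.

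*Proof.* Suppose that some tree has two partners.

For ${\sf p}={\sf E}$, order the trees so that it lies between these partners. Fix the common root index $a$. View each $K_{u_s}e_a$ as an operator from the leaves matched backward to the leaves matched forward. By (C1) and Lemma 4, the contraction is $o(1)$ uniformly in $a$.

For ${\sf p}={\sf F}$, open the cycle at a wire so that the tree again lies between its partners. Sum over the $O(N)$ values of the index of this wire. Each $K_{u_s}$ maps its incoming index and backward leaves to its outgoing index and forward leaves. By Lemma 4, the value is at most
$$n^{-1}N^{1-q/2}\cdot O(N)\cdot o(N^{q/2})=o(1).$$

Now let the trees form pairs, with operators $C=cI+T$. For ${\sf p}={\sf E}$, the value is $n^{-1}\sum_a\prod C_{aa}$. It tends to $\prod c$, because the entries are bounded and $\sum_aT_{aa}^4=o(n)$.

For ${\sf p}={\sf F}$, represent each $C$ as the cross-covariance of the Gaussian matrices $G$ and $C^TG$, with an independent $G$ for each pair. The value is then $n^{-1}\mathbb E\,U_{\sf F}$ of these matrices, and (G) applies to each of them.

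Suppose two pairs cross. Condition on the other $q-4$ matrices, and absorb them into the four crossing ones. The trace becomes $\operatorname{Tr}(Q_1Q_2Q_3Q_4)$, with conditional mean
$$\sum_{i,j,k,l}\mathbb E[Q_{1,ij}Q_{3,kl}]\,\mathbb E[Q_{2,jk}Q_{4,li}].$$
By Cauchy–Schwarz, this is at most the product of the Frobenius norms of the two cross-covariances. By (G), that product has expectation $O(N^2N^{(q-4)/2})$. So the value is $O(1/N)$.

Suppose no pairs cross. Then some pair is adjacent. Averaging over it inserts a partial trace of $C$ into the cycle. This equals $cn_1I+\Delta$ or $cn_2I+\Delta$, where
$$\|\Delta\|\le\sqrt{n_2}\,\|T^R\|_{\rm op}=o(N^{3/2}).$$
The product of the other $q-2$ matrices has expected Frobenius norm $O(N^{(q-1)/2})$. So $\Delta$ contributes $o(1)$ to the value. The main term removes the pair, with a factor $cn_1/N$ or $cn_2/N$. Induction on $q$ finishes the proof. ∎

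Below, a *combination* is a finite linear combination whose coefficients do not depend on $n$.

**Lemma 7.**

1. $(Y_u,Y_{u'})$ exists, and it is zero if the types differ. Also $(Y_u,\mathbf 1)=0$.
2. Let $Z_1,Z_2,\dots$ be combinations of $Y_u$ with $u$ not of type $\sf p$. Up to an error of mean square $o(n)$, the product $\Pi_{\sf p}(Z_1,\dots,Z_k)$ is a combination of $Z_1,\dots,Z_k$, of $Y_u$ with $u$ of type $\sf p$, and, if ${\sf p}={\sf E}$, of $\mathbf 1$.
3. For such $Z_s$, the quantity $n^{-1}U_{\sf p}(Z_1,\dots,Z_q)$ converges in probability to $\sum\omega\prod(Z_s,Z_{s'})$. The sum is over the pairings of $\{1,\dots,q\}$.

*Proof.* 1) Expand $\langle Y_u,Y_{u'}\rangle$ by (W). A complete matching contributes $\operatorname{Tr}C=cn+o(n)$. In an incomplete matching, one tree, say $u$, has an unmatched leaf. Then $K_u$ acts as a bounded operator on $K_{u'}$, so $\|K^\pi\|=O(N)=o(n)$. Similarly, $\langle Y_u,\mathbf 1\rangle$ has mean zero and variance $O(n)$.

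2) Expand each $Z_s$ into trees, apply (W), and fix a partial matching $\pi$. By (13), $\|K^\pi\|^2/n$ is the value of a diagram on $u_1,\dots,u_k,u_k,\dots,u_1$. In that diagram, each leaf left free by $\pi$ is matched to its own copy. By Lemma 6, $\|K^\pi\|=o(N)$ unless every tree is either untouched by $\pi$ or completely matched to one other tree.

In the latter case, form $\tilde K^\pi$ by replacing the operator of each matched pair by its $cI$. The identity is the operator of a pair of leaves. So Lemma 6 applies to $\|K^\pi\|^2/n$, $\langle K^\pi,\tilde K^\pi\rangle/n$ and $\|\tilde K^\pi\|^2/n$, and it gives all three the same limit. Hence $\|K^\pi-\tilde K^\pi\|=o(N)$.

For ${\sf p}={\sf E}$, the tensor $\tilde K^\pi$ is a multiple of $\Pi_{\sf E}$ applied to the untouched trees. For ${\sf p}={\sf F}$, there are two cases. If the doubled pairing crosses, then $\|\tilde K^\pi\|=o(N)$. Otherwise the pairs can be removed one at a time as neighbors, each with a factor $cn_1/N$ or $cn_2/N$. What remains is $\Pi_{\sf F}$ applied to the untouched trees.

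Now sum over $\pi$ and over the trees in each $Z_s$, keeping the paired positions fixed. With no untouched position, the sum is a multiple of $\mathbf 1$. With one, it is a multiple of the corresponding $Z_s$. With two or more, it is a combination of trees of type $\sf p$.

3) By the first two parts, $n^{-1}\langle\Pi_{\sf p}(Z_1,\dots,Z_{q-1}),Z_q\rangle$ converges in $L^1$ to a constant. Its mean is computed by (W) and Lemma 6. ∎

## Appendix B. Proofs Related to the State Evolution

### A. Proof of Lemma 1

Say that $Y$ is *$\epsilon$-close* to $Y'$ if $\mathbb P(\|Y-Y'\|>\epsilon N)\to0$. Let $\mathcal V_S$ consist of the sequences that, for every $\epsilon>0$, are $\epsilon$-close to a combination of $G_1$ and of $Y_u$ with $u$ of type $\sf E$. Define $\mathcal V_L$ likewise from $G_2$ and type $\sf F$, and $\mathcal V_X$ from $G_3$ and type $\sf T$. The existence of inner products and the orthogonality follow from Lemma 7.

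Realize $S=s(G_1)$ entrywise, where $s$ is the quantile transform. Polynomials are dense in Gaussian $L^2$. So, by the law of large numbers, $S$ is $\epsilon$-close to $S'=s'(G_1)$ for some polynomial $s'$ of Gaussian mean zero.

Write $G_2=U\Sigma V^T$ with independent Haar matrices $U,V$. Realize $L=U\Sigma_LV^T$, with $\Sigma_L$ independent of $(U,\Sigma,V)$ and both spectra in decreasing order. The Marchenko–Pastur singular value law is atomless and compactly supported. Its quantile map to the limiting law of $L$ can therefore be approximated in $L^2$ by an odd polynomial $p$. Thus $L$ is $\epsilon$-close to $L'=p[G_2]$.

Up to convergent coefficients, $L'$ is a combination of products $\Pi_{\sf F}(G_2,\dots,G_2)$. Lemma 7 gives $S'\in\mathcal V_S$ and $L'\in\mathcal V_L$. Hence $S\in\mathcal V_S$ and $L\in\mathcal V_L$. ∎

### B. Proof of Lemma 2

Let $\sf p=E$ and $G_M=G_1$ if $M=S$. Let $\sf p=F$ and $G_M=G_2$ if $M=L$. Choose a combination $Z'$ of trees not of type $\sf p$ that is $\epsilon$-close to $Z$ and satisfies $(Z',G_M)=0$ and $|Z'|^2=v$. By Lemma 7, all limiting $U_{\sf p}$-moments of $(G_M,Z')$ equal those of $(G_M,\sqrt vG_3)$.

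*Step 1: Lipschitz entrywise denoisers.* The empirical moments of the entries of $(G_1,Z')$ converge to those of two independent Gaussian variables $(g,\sqrt vz)$. Hence empirical averages of continuous functions of polynomial growth converge. Choose a polynomial $P$ within $\epsilon$ of $\eta(s'(g)+\sqrt vz)$ in $L^2$. Then $\mathcal D_S(S+Z)$ is $O(\epsilon)$-close to $P(G_1,Z')$.

*Step 2: Lipschitz spectral denoisers.* The even moments of the normalized singular values of $L'+Z'$ have the same limits as for $L'+\sqrt vG_3$. The latter matrix has operator norm $O(\sqrt N)$ with high probability. So these limits determine a compactly supported law $\mu'$.

Since $f(0)=0$, some odd polynomial $P$ is within $\epsilon$ of $f$ in $L^2(\mu')$. We also have [25]
$$\|f[Y]-f[Y']\|\le\operatorname{Lip}(f)\,\|Y-Y'\|.$$
Hence $\mathcal D_L(L+Z)$ is $O(\epsilon)$-close to $P[L'+Z']$. Up to convergent coefficients, this is a combination of $\Pi_{\sf F}$-products of $G_2$ and $Z'$.

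The polynomials in Steps 1 and 2 do not depend on $Z$, so they also serve for $Z=\sqrt vG_3$. Letting $\epsilon\to0$ proves the claim on inner products. It also proves the claims on $W_2$ limits, using Mirsky's inequality for singular values.

*Step 3: General denoisers.* The limiting entry law of $S+Z$ has no atoms. The limiting singular value law of $L+Z$ is an information-plus-noise law, which has a density on $(0,\infty)$ [24]. So the denoising function is continuous almost everywhere for the relevant law.

Approximate it in $L^2$ of that law by a Lipschitz function, vanishing at $0$ in the spectral case. By $W_2$ convergence and linear growth, the two denoiser outputs are $\epsilon$-close. The best rank-$r$ approximation differs by $o(N)$, in probability, from hard thresholding at the $(1-\gamma)$-quantile of the limiting law. It is therefore covered too.

*Step 4: The second claim.* Let $Y$ be the given linear combination. By the steps above and Lemma 7, $Y$ is $O(\epsilon)$-close to
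$$\lambda_0\mathbf 1+\lambda_1Z'+Y',\qquad Y'\in\mathcal V_M.$$
The three terms are orthogonal. Since $(Y,\mathbf 1)=0$ and $(Y,Z')=(Y,Z'-Z)=O(\epsilon)$, both $\lambda_0$ and $\lambda_1$ are $O(\epsilon)$. As $\epsilon$ is arbitrary, $Y\in\mathcal V_M$. ∎

### C. Proof of Lemma 3

The operator $h(A^TA)$ is bounded, so we may assume that $Z$ is a combination of trees not of type $\sf T$. The covariance of $Z$ has bounded operator norm by Lemma 4 and (W). Therefore replacing $h(A^TA)$ by $T_h$ causes an error of mean square $o(n)$. The matrix $T_hZ$ is a combination of trees of type $\sf T$. Similarly, with $\bar k=\int k\,d\nu$, we may replace $k(A^TA)G_3$ by $\bar kG_3+T_{k-\bar k}G_3$. Thus $Y\in\mathcal V_X$.

For combinations $Z,Z'$ of trees not of type $\sf T$, Lemma 5 and (12) give
$$(T_hZ,T_{h'}Z')=(Z,Z')\int hh'\,d\nu.$$
Together with $(Z,G_3)=0$, this gives the stated norm. ∎

## Appendix C. Proofs Related to Flatness

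### A. Proof of Proposition 1

Let $T=h(A^TA)$, where $h$ is a polynomial with $\int h\,d\nu=0$.

1) Here $T=\sum_a\xi_a\operatorname{vec}(w_a)\operatorname{vec}(w_a)^T$, where $w_a\in\mathcal H$ are the rows of $W$ and $\xi_a=h(\theta_{\pi(a)})$. Couple the permuted eigenvalues monotonically with an i.i.d. sample from $\nu$. This changes $T$ by an operator that is negligible in probability. So we may take the $\xi_a$ i.i.d., bounded and centered.

Expanding the fourth moment gives, for any matrices $M_a$,
$$\mathbb E\Big\|\sum\xi_aM_a\Big\|_{S_4}^4=O\Big(\Big\|\sum M_aM_a^T\Big\|^2+\Big\|\sum M_a^TM_a\Big\|^2\Big).$$
Apply this to the scalars $M_a=W_{ab}W_{ac}$. The matrix $P=W\circ W$ is doubly stochastic, so
$$\mathbb E\sum T_{bc}^4=O(\|P^TP\|^2)=O(\|P\|^2)=o(n).$$
For $T^R$ and $T^\Gamma$, take $M_a=w_a\otimes w_a$ and $M_a=w_a\otimes w_a^T$. We have $\|w_a\|=1$, $\sum w_aw_a^T=n_2I$ and $\sum w_a^Tw_a=n_1I$. So both variance matrices have operator norm at most $n_2$ and trace $n$. The fourth moments are therefore $O(nN)=o(N^4)$.

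2) Here $T=DT_0D$. After trimming, we may assume that the largest entry of $T_0$ tends to zero. Both $\|T^R\|_{S_4}^4$ and $\|T^\Gamma\|_{S_4}^4$ are sums of products $\prod_{s=1}^4T_{a_sb_s}$, in which $(a_s)$ and $(b_s)$ are the corners of two rectangles of positions. A term has nonzero mean only if each position occurs an even number of times.

If one rectangle has four distinct corners, the other must have the same corners. This gives $O(n^2)$ terms, each $o(1)$. Otherwise $(a_s)$ consists of two positions in a common row or column, each repeated, and so does $(b_s)$. There are $O(nN)$ choices of $(a_s)$. For each choice, the sum over $(b_s)$ is $O(1)$ by Cauchy–Schwarz. The total is $o(N^4)$. ∎

### B. Proof of Theorem 2

At $t=1$, both denoisers receive
$$R=Q(S+L)+k(A^TA)G_3.$$
Here $Q=(\theta g_2)(A^TA)$ and $k=\sigma\sqrt\theta g_2$. Note that $\operatorname{Tr}Q/n\to1$. The covariance $C$ of $R$ satisfies $\operatorname{Tr}C/n\to b:=2+\psi(2)$. Define
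$$m_{\sf E}=\frac1n\,\mathbb E\sum_aR_a^4,\qquad m_{\sf F}=\frac{\mathbb E\|R\|_{S_4}^4}{n_1n_2^2}.$$

*Step 1: These moments converge to their reference values.* Adding (9) for the denoisers $\mathcal D$ and $-\mathcal D$ shows that $\|\mathcal D(R)\|^2/n$ has the reference limit. Apply this with $\eta(x)=\operatorname{sign}(x)\min(x^2,K)$ and $f(x)=\min(x^2,K)$.

Conditionally on $B_2$ and the support of $S$, the matrix $R$ is centered Gaussian with covariance $O(1+\|B_2\|_{\rm op}^2/r)I$. By (G), the eighth moments of its entries and normalized singular values are bounded. So we may take expectations and let $K\to\infty$.

*Step 2: Cumulant expansion.* The entries of $S$ have fourth cumulant $\kappa=3/\rho-3>0$. For pairings $p,q$ of $\{1,2,3,4\}$, let $D_{pq}\in\mathcal H^{\otimes4}$ identify row indices according to $p$ and column indices according to $q$. By Wick's formula, the fourth cumulant tensor of $L$ is $r^{-1}\sum_{p\ne q}D_{pq}$. Therefore
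$$m_{\sf E}=\frac3n\sum_aC_{aa}^2+\frac\kappa n\sum_{a,a'}Q_{aa'}^4+O(1/r)\ \ge\ 3b^2+\frac\kappa n\sum_{a,a'}Q_{aa'}^4-o(1). \tag{14}$$
The reference value is $3b^2+\kappa$.

Next, $\|R\|_{S_4}^4=\langle D_{p_0q_0},R^{\otimes4}\rangle$ with $p_0=(14)(23)$ and $q_0=(12)(34)$. The two noncrossing covariance terms are
$$\|\mathbb ERR^T\|^2+\|\mathbb ER^TR\|^2\ge(\operatorname{Tr}C)^2\Big(\frac1{n_1}+\frac1{n_2}\Big),$$
with equality if $C$ is a multiple of $I$. The crossing covariance term and the cumulant term of $S$ are $O(n)$.

The cumulant of $L$ contributes $r^{-1}\sum_{p\ne q}\langle D_{p_0q_0},Q^{\otimes4}D_{pq}\rangle$. The summands with $(p,q)=(p_0,q_0)$ and $(q_0,p_0)$ equal $\|Q^R\|_{S_4}^4$ and $\|Q^\Gamma\|_{S_4}^4$. In the other four, $p$ or $q$ is $(13)(24)$. Across the cut $\{1,3\}\,|\,\{2,4\}$, such a $D_{pq}$ has nuclear norm $O(N^3)$, while $D_{p_0q_0}$ has operator norm $1$. These summands are therefore $O(N^3)$. Hence
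$$m_{\sf F}\ge(1+\beta)b^2+\frac{\|Q^R\|_{S_4}^4+\|Q^\Gamma\|_{S_4}^4}{\gamma n^2}-o(1). \tag{15}$$
The same computation for the reference channel, where $Q=I$ and $C=bI$, gives the limit $(1+\beta)b^2+1/\gamma$.

*Step 3: $Q-I$ is flat.* The Clarkson–McCarthy inequality [26] states that
$$\|X+Y\|^4+\|X-Y\|^4\le8\big(\|X\|^4+\|Y\|^4\big)$$
when the norm is the entrywise $\ell_4$ norm or the Schatten-4 norm. Since $\operatorname{Tr}Q/n\to1$, we have
$$\sum(Q+I)_{aa'}^4\ge(16-o(1))n,\qquad \|(Q+I)^R\|_{\rm op}\ge\frac{\operatorname{Tr}(Q+I)}N=(2-o(1))N.$$
Also $\|I^R\|_{S_4}=N$. It follows that
$$\sum Q_{aa'}^4\ge n+\tfrac18\sum(Q-I)_{aa'}^4-o(n),\qquad \|Q^R\|_{S_4}^4\ge n^2+\tfrac18\|(Q-I)^R\|_{S_4}^4-o(n^2).$$
Insert these bounds into (14) and (15), and use Step 1. We obtain
$$\sum(Q-I)_{aa'}^4=o(n),\qquad \|(Q-I)^R\|_{\rm op}=o(N),\qquad \|Q^\Gamma\|_{\rm op}=o(N).$$
Since $\|I^\Gamma\|_{\rm op}=1$, the operator $Q-I$ is flat.

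*Step 4: $A$ is flat.* If $AA^T=I$, then $Q=A^TA/\alpha$, and the proof is complete. In general, $Q$ is a nonconstant affine function of $(A^TA+\sigma^2I/2)^{-1}$. So the centered resolvent is flat for every $\sigma>0$. The constants and the functions $(\theta+s)^{-1}$, $s>0$, span a uniformly dense subspace of $C[0,\theta_+]$. Since $\delta(T)\le\|T\|_{\rm op}$, every centered power of $A^TA$ is flat. ∎
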